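# Sequential Voting Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters cast public ballots one after another, and all of them act strategically. We prove that determining the equilibrium winner is PSPACE-complete under the plurality rule. This proves a 2010 conjecture of Desmedt and Elkind, previously established only for a variant in which each voter has her own list of permitted candidates. We obtain the same result in the Stackelberg voting games of Xia and Conitzer, for plurality, every $t$-approval rule, and Borda. These results use no weights, no ballot restrictions, and no votes cast in advance. For the online manipulation problem of Hemaspaandra, Hemaspaandra and Rothe, we prove PSPACE-completeness for unweighted single transferable vote and complete the classification of weighted scoring rules.

## 1. Introduction

Hemaspaandra, Hemaspaandra and Rothe [HHR] showed that strategic voting in a sequential election can be PSPACE-complete. Their voting rule was built for the purpose: it evaluates a Boolean formula written in a candidate's name. We show that this complexity already occurs for standard voting rules, both in equilibrium and in their adversarial model.

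### Equilibrium voting

The input lists the candidates and, in voting order, the voters with their preferences. Preferences are common knowledge. Each voter sees all earlier ballots and may cast any ballot. Preferences over outcomes are strict, so all subgame-perfect equilibria have the same outcome. **Equilibrium Winner** asks whether a given candidate wins in that outcome. Two versions were introduced in 2010.

* In the *Stackelberg voting games* of Xia and Conitzer [XC], preferences are rankings and the rule selects one winner. We break ties lexicographically by candidate name.
* In the plurality model of Desmedt and Elkind [DE], voters may abstain and ties are broken uniformly at random. The outcome is the set of tied winners. Voters have utilities, written in binary, under which distinct sets have distinct expected utilities. Voting has a positive cost smaller than every such difference.

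Both papers give polynomial-time algorithms for a fixed number of candidates and conjecture PSPACE-hardness in general. The strongest previous result is due to Elkind [E]. She proved PSPACE-completeness for a variant of the second model in which each voter may vote only within a specified prefix of her ranking, and left the unrestricted conjecture open. PSPACE-completeness is also known in a different model involving sequences of primaries [CKP].

**Theorem 1.** Equilibrium Winner is PSPACE-complete for plurality in the Desmedt–Elkind model. It is also PSPACE-complete for plurality with lexicographic tie-breaking, with or without abstention.

**Theorem 2.** With lexicographic tie-breaking, Equilibrium Winner is PSPACE-complete for:

* **(a)** every scoring rule $(\alpha_1,\dots,\alpha_t,0,\dots,0)$, where $t$ and the integers $\alpha_1\ge\dots\ge\alpha_t>0$ are fixed, including $t$-approval;
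* **(b)** the Borda rule.

### Online manipulation

In the model of [HHR], some ballots have already been cast. The remaining voters are labelled as manipulators or nonmanipulators, and the next voter is a manipulator. The input specifies a goal set, which is a top segment of the manipulators' ranking. **Online Manipulation** asks whether the manipulators can guarantee that some member of the goal set is a winner, however the others vote.

For a natural rule, the highest complexity established in [HHR] is $\mathrm{P^{NP}}$-completeness, for weighted veto. For weighted Borda, they give only NP-hardness and membership in PSPACE.

**Theorem 3.** Unweighted Online Manipulation is PSPACE-complete for single transferable vote (STV) with lexicographic tie-breaking.

**Theorem 4.** Fix a scoring vector $\alpha_1\ge\dots\ge\alpha_m$. If $\alpha_2>\alpha_m$ and $\alpha_1>\alpha_{m-1}$, then weighted Online Manipulation is PSPACE-complete. In particular, this holds for Borda with three candidates.

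The excluded vectors are the trivial rule, plurality and veto. By [HHR], the first two are in P, while veto is $\mathrm{P^{NP[1]}}$-complete for three candidates and $\mathrm{P^{NP}}$-complete from four on. Theorem 4 therefore completes the classification.

### The method

The difficulty in Theorems 1 and 2 is that the rule treats all voters alike. Nothing assigns a variable to a voter, and nothing stops a voter from supporting her preferred answer directly.

We divide the electorate into early *writers* and a later *reader*. In the reader, one party proposes a candidate, an opposing party names a challenger, and a jury decides between them. The parties are so evenly balanced that the writers' votes determine which proposals survive. The reader's equilibrium thus evaluates a list of tests on the writers' ballots. These tests both evaluate a formula and make it profitable to punish a writer who leaves her assigned role.

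## 2. Preliminaries

All the problems above are in PSPACE, by depth-first evaluation of the game tree. Except in Theorem 3, we reduce from the PSPACE-complete problem [SM] of deciding the truth of
$$\Phi=\exists x_1\,\forall x_2\cdots\exists x_{k-1}\,\forall x_k\ \varphi,$$
where $k$ is even and $\varphi$ is in conjunctive normal form.

For a history $h$ of ballots, let $\operatorname{out}(h)$ be the equilibrium outcome of the remaining game. We use two principles throughout.

**Block principle.** If the next several voters have identical preferences, then $\operatorname{out}(h)$ is their favourite among the outcomes $\operatorname{out}(hb)$, where $b$ ranges over their joint ballots.

**Coalition principle.** Let $U$ be a set of outcomes. Suppose a coalition has a strategy from $h$ that, whatever the others do, reaches a history $h'$ with $\operatorname{out}(h')\in U$ at a fixed later time. Suppose also that whenever a member moves at an intervening history $g$, she prefers every outcome in $U$ to every outcome $\operatorname{out}(gb)\notin U$. Then $\operatorname{out}(h)\in U$.

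Both follow by backward induction. For the second, induct over the histories consistent with the coalition's strategy.

**Utilities.** We specify voters by rankings; unspecified parts of a ranking are arbitrary but identical within a block. In the Desmedt–Elkind model with $m$ candidates, a voter gives her $j$-th candidate utility $(m+1)^m-(m+1)^j$, unless stated otherwise. Similar exponential utilities appear in [DE].

If two sets have different worst members, such a voter prefers the set whose worst member is better. Distinct sets have distinct expected utilities, by uniqueness of base-$(m+1)$ expansions after clearing denominators. These expectations differ by at least $1/m^2$.

We set the voting cost to $1/(2m^2)$. It then only selects among ballots that lead to the same outcome, so it does not affect $\operatorname{out}$. The convention for an election in which everyone abstains will not matter. We identify a single winner with a singleton set.

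## 3. Plurality and truncated scoring rules

We prove Theorems 1 and 2(a) together. Plurality is the case $t=1$.

The candidates are *markers*, *tests*, and possibly *dummies*. The tests form an ordered list. Each test $c$ has a set $S_c$ of markers, and the last test has the empty set. The first $k$ voters are the writers. A candidate is *touched* if some writer gives it positive points, and a set is touched if one of its members is.

**Lemma 5 (reader).** In polynomial time one can add voters after the writers, and add dummies, so that the following hold for all ballots of the writers.

* **(R1)** If $S_c$ is untouched, every equilibrium winner is $c$ or an earlier test.
* **(R2)** If only markers are touched, the unique equilibrium winner is the first test $c^*$ whose set is untouched.

### 3.1 Proof of Lemma 5 for plurality

There are no dummies. Lexicographic tie-breaking, if used, favours markers over tests. Let $J$ be $k$ times the number of tests, and put
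$$M=3J+2k+2,\qquad N=M+J.$$
The following voters come after the writers, in this order.

1. A block $A$ of $N+1$ voters ranks the tests in list order, followed by the markers.
2. A block $B$ of $M$ voters has exactly the opposite preferences. Its utility is a constant minus that of $A$.
3. For each test $c$, a block of $k$ *guards* has the ranking
$$S_c\succ c\succ\text{other markers}\succ\text{other tests}.$$

The guards have the following property:
$$\text{if }e\in S_c,\text{ then every guard of every test prefers }e\text{ to }c.\tag{1}$$

*Proof of (R1).* Suppose all of $A$ votes for $c$. A member of $S_c$ can receive at most $N$ votes, so it cannot be a winner.

When their turn comes, the guards of $c$ can make $c$ the unique winner. By voting for it they give it at least $N+1+k$ votes and leave at most $N$ for any rival. The only candidates they prefer to $c$ are in $S_c$, so the outcome is $c$.

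Thus $A$ can obtain $c$, and the block principle gives (R1).

*Proof of (R2).* We have just seen that $A$ can obtain $c^*$. Since $A$ and $B$ have opposite preferences, it suffices to show that, after any ballots of $A$, block $B$ can obtain an outcome that $A$ likes no more than $c^*$.

Let $c$ be a candidate with the most votes from $A$, say $a$ votes. If $a+k+J<M$, then $B$ elects a marker by voting for it unanimously.

Otherwise, the number of votes that any candidate other than $c$ receives from outside $B$ is at most
$$(N+1-a)+k+J\le 3J+2k+1<M.\tag{2}$$
In particular, $B$ can elect $c$. This suffices unless $c$ is a test earlier than $c^*$.

In that case some $e\in S_c$ is touched, while $c$ is not. Let all of $B$ vote for $e$. By (2), only $c$ and $e$ can now be winners. If all guards vote for $e$, it receives at least $1+M+J=N+1\ge a$ votes and is a winner. By (1) and the coalition principle, the equilibrium outcome contains $e$. Block $A$ likes this outcome less than $c^*$. ∎

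### 3.2 The reduction

The markers of *index* $i$ are $x_i$, $\bar x_i$ and $y_{i,2},\dots,y_{i,t}$. Let $P_i$ consist of $t$ tests, with sets
$$\{x_i,\bar x_i\},\ \{y_{i,2}\},\ \dots,\ \{y_{i,t}\}.$$
Each clause is a test whose set consists of its literals. There is a final test $Y$ with $S_Y=\varnothing$. The list of tests is
$$P_k,\ P_{k-1},\ \dots,\ P_1,\ \text{clauses},\ Y.$$
Call the clauses and $Y$ *verdicts*. Writer $i$ has the ranking
$$P_{i-1}\succ\dots\succ P_1\succ\text{verdicts}\succ\text{everything else}.$$
Among the verdicts, she ranks $Y$ first if $i$ is odd and last if $i$ is even. Append the reader.

A ballot of writer $i$ is *proper* if it touches all $t$ sets of $P_i$. Such a ballot touches exactly one of $x_i,\bar x_i$, and touches only markers of index $i$. A history of $i$ ballots is *clean* if it touches only markers of index at most $i$. Its ballots need not be proper.

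**Lemma 6.** After any clean history, all remaining writers vote properly in every equilibrium.

*Proof.* Use backward induction on the length of the history. Consider a clean history of length $i-1$.

If writer $i$ votes properly, then by induction so do all later writers. By (R2), the outcome is then a single test outside $P_i\cup\dots\cup P_k$. She prefers this to every outcome containing a member of that union. Hence no such member is a winner in equilibrium.

Fix an equilibrium continuation. By (R1), it touches all $t(k-i+1)$ sets of $P_i,\dots,P_k$. These sets are disjoint and previously untouched, and each of the $k-i+1$ remaining writers touches at most $t$ candidates. So each remaining writer touches exactly $t$ of these sets and nothing else, and each set is touched exactly once. By (R2), the outcome is a single test that comes after $P_i$ in the list.

Suppose that some remaining writer votes improperly, and let $j$ be the last one. The sets of index greater than $j$ are touched by their own writers. Writer $j$ must therefore touch a set $S$ of some index $h$ with $i\le h<j$.

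Let $j$ cast a proper ballot instead. The resulting history of length $j$ is clean, so by induction all later writers vote properly. The set $S$ stays untouched. By (R2), the outcome now lies in $P_h\cup\dots\cup P_{j-1}$. Writer $j$ strictly prefers this to every test after $P_i$ in the list, a contradiction. ∎

The empty history is clean, and so is every history of proper ballots. Backward induction from the start can therefore be restricted to proper ballots. In this restricted game, writer $i$ chooses the value of $x_i$. By (R2), the outcome is $Y$ if the assignment satisfies $\varphi$, and a clause otherwise. Odd writers prefer $Y$, and even writers prefer any clause.

Hence $Y$ is the unique winner if $\Phi$ is true, and a clause is the unique winner otherwise. This proves Theorem 1. ∎

### 3.3 Proof of Lemma 5 for $t\ge2$

Normalize so that $\alpha_1=1$, and let ties favour tests. Use $k+1$ guards per test, $J$ in total, with rankings as before and dummies last. Put $W=J+1$, let $M$ be the least integer with $\alpha_2M>2W$, and put
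$$L=M+W+1,\qquad N=M+J+L.$$

After the writers come $A$ ($N$ voters), $B$ ($M$ voters), the guards, and a block $D$ ($L$ voters). Block $A$ ranks the tests first, in list order. Blocks $B$ and $D$ have the reverse of $A$'s ranking.

Each voter has $t$ dummies of her own. To *vote for $x$* means to rank $x$ first and fill the other scoring positions with one's own dummies. This only describes particular ballots; all ballots remain permitted.

*Proof of (R1).* Let $A$ vote for $c$. Members of $S_c$ get at most $N$ points and lose to $c$. If the guards of $c$ also vote for $c$, it gets at least $N+k+1$ points and every rival gets at most $N$. As before, the outcome is $c$, and (R1) follows.

*Proof of (R2).* Fix $A$'s ballots. Again we show that $B$ can obtain an outcome that $A$ likes no more than $c^*$.

Let $s(x)$ be the score of $x$ after $A$ has voted, and let $H=\max_x s(x)$. Call $x$ *reachable* if $s(x)+L+W\ge H$. Let $c$ be $B$'s favourite reachable candidate.

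If $B$ and $D$ vote for $c$, it gets at least $H+M-W>H+W$ points, while each rival gets at most $H+W$. This suffices unless $c$ is a test earlier than $c^*$.

In that case all reachable candidates are tests. Tests are untouched, so $H\le N$. Choose a touched $e\in S_c$. Let $B$ vote for $e$, except that it puts $c$ in second place if $s(c)\le H-M$. Every candidate other than $e$ still has at most $H$ points. No unreachable candidate other than $e$ can win.

Whatever the guards do, $D$ can bring $c$ above $H+W$ by voting for it. This follows from $\alpha_2M>2W$ if $B$ put $c$ second, and from $L>M+W$ otherwise. The winner is then $c$ or $e$. Block $D$ prefers these two to all other possible winners. So, after any ballots of the guards, the equilibrium outcome is $c$ or $e$.

If all guards and $D$ vote for $e$, it gets more than $N$ points, and all others get at most $H\le N$. By (1) and the coalition principle, the outcome is $e$. This proves Lemma 5 and Theorem 2(a). ∎

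## 4. Borda

A Borda ballot can give nearly full support to every marker at once, so the counting argument of Lemma 6 fails. We use a reader with numerical thresholds instead. The argument works for any deterministic tie-breaking.

Scale the points on a ballot to run from $0$ to $1$. Call markers and tests *real* candidates. A ballot *raises* a real candidate by placing it above all dummies, and *buries* it by placing it below all dummies. Two ballots are *mirrored* if they rank the non-markers in opposite orders.

Suppose there are $r-1$ real candidates and $n$ voters. The number $n$ will not depend on the number of dummies. Add dummies until there are $100nr+1$ candidates. Then each of the following holds up to an error of $1/(100n)$ per ballot:

* The first $r$ positions give one point each, and the last $r$ give none.
* A dummy's points depend only on its position among the dummies. The dummies receive $1/2$ on average.
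* Two ballots with opposite orders on the dummies give each dummy one point in total. Two mirrored ballots do so for every non-marker.

### 4.1 The reader

Suppose there are $\nu$ writers, who give candidate $x$ a total of $v(x)$ points. Each test $c$ has an even threshold $\theta_c\in[0,2\nu]$.

* Call $c$ **open** if some dummy $d$ satisfies $v(e)+\nu-v(d)\le\theta_c-1$ for all $e\in S_c$.
* Call $c$ **closed** if, for some $q\le\theta_c/2$, the writers' ballots contain $q$ disjoint mirrored pairs and some $e\in S_c$ satisfies $v(e)+q\ge\theta_c+1$.

A test may be neither open nor closed.

**Lemma 7.** In polynomial time one can add voters after the writers so that:

* **(B1)** If $c$ is open, the equilibrium winner is $c$ or an earlier test.
* **(B2)** If all tests in an initial segment $X$ of the list are closed, the equilibrium winner is not in $X$.

*Proof.* The *jury* contains, for each test $c$ in turn, $\theta_c/2$ *fans* followed by $\nu+1$ guards. Guards rank the real candidates as in Section 3.1. Fans of $c$ rank $c$ first, then the markers, then the other tests. Let $J$ be the size of the jury, and put
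$$M=2J+2,\qquad L=M+J+\nu+2,\qquad N=M+J+L-\nu.$$

After the writers come $A$ ($N$ voters), $B$ ($M$ voters), the jury, and $D$ ($L$ voters). Block $A$ ranks the tests in list order, then the markers. Blocks $B$ and $D$ rank the real candidates in the reverse order. All these voters rank the dummies last.

Exactly $N+\nu$ voters follow $A$, and $N\ge M+L\ge M+J$. In this proof we omit the errors listed above. Every score estimate is correct to within $1/10$, and every comparison that determines a winner has margin at least $1$.

*Proof of (B1).* Let $d$ witness that $c$ is open. A *supporting* ballot ranks $d$ first and $c$ second, and buries the other real candidates. Let $A$ cast supporting ballots, alternating between two opposite orders on the other dummies.

Whatever $B$ and the jury do, $D$ can elect $c$. To do so, it raises $c$, buries the other real candidates, puts $d$ last among the dummies, and alternates opposite orders on the rest. Then $c$ gets at least $N+L$. Since $\nu+M+J=L-2$, candidate $d$ gets at most $N+L-2$, other dummies get at most $(N+L)/2+L-1$, and other real candidates get at most $L-2$. As $D$ ranks dummies last, the equilibrium winner after any ballots of $B$ and the jury is real.

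Suppose that the fans of $c$ also cast supporting ballots. Then $d$ finishes ahead of each real $x\ne c$ by at least
$$\bigl(v(d)+N+\theta_c/2\bigr)-\bigl(v(x)+N+\nu-\theta_c/2\bigr)=\theta_c-\bigl(v(x)+\nu-v(d)\bigr).$$
So no member of $S_c$ can win. If the guards of $c$ cast supporting ballots too, this bound increases by $2\nu+2$. It then excludes every real $x\neq c$, and the outcome is $c$.

By the block principle, the guards therefore obtain $c$ whenever the fans support it. The fans rank $c$ first, so they obtain $c$. Thus $A$ can obtain $c$, which proves (B1).

*Proof of (B2).* Assume $X\ne\varnothing$, and fix $A$'s ballots. It suffices to show that $B$ can obtain a real candidate outside $X$, since it prefers every such candidate to all of $X$.

Block $B$ will order the dummies oppositely to the first $M$ ballots of $A$, ballot by ballot. It will bury each real candidate that we do not explicitly tell it to raise.

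Consider the hypothetical election in which the jury is absent and both $B$ and $D$ bury all real candidates. Let $H$ be the minimum, over $D$'s orders on the dummies, of the highest score. Since $D$ could reverse $L$ further ballots of $A$, we have $H\le N+\nu$. In the actual election:

* The winning score is always at least $H$.
* If $D$ uses the minimizing orders, every dummy, and every candidate buried by both $B$ and $D$, gets at most $H+J$.

Let $s(x)$ be the score after $A$ has voted. Call a real candidate $x$ *reachable* if $s(x)+J+L+1\ge H$. An unreachable real candidate buried by $B$ cannot win. A reachable candidate raised by both $B$ and $D$ gets at least $H+J+1$. So $B$ and $D$ can elect any reachable candidate, and we may assume that all reachable candidates lie in $X$.

Let $c$ be $B$'s favourite reachable candidate. If there is none, take any $c\in X$. Let $e$ and $q$ witness that $c$ is closed. Block $B$ raises $e$. It also raises $c$ if $c$ is reachable and received at most $N-M$ points from $A$. Now only $e$, reachable tests, and dummies can win.

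Suppose $c$ is reachable. Whatever the jury does, $D$ can raise $c$, bury the other real candidates, and use the minimizing orders. Then $c$ gets at least $H+J+1$. We saw this above if $B$ raised $c$; otherwise $c$ gets more than $N-M+L=N+\nu+J+2$. Hence the equilibrium outcome after any ballots of the jury is $c$ or $e$. If no candidate is reachable, that outcome is $e$ or a dummy.

In both cases, $e$ is the best of these outcomes for $D$ and for every juror who is not a fan of $c$. By the coalition principle, it remains to show that these voters can force $e$ to win.

Together with $B$, they number $N+\nu-\theta_c/2$. Each of them raises $e$, buries the other real candidates, and reverses the dummy order of a different earlier ballot. These earlier ballots are taken from $A$, the fans of $c$, and the $\nu-2q$ writers outside the mirrored pairs. The jurors use ballots of $A$ that $B$ did not use. Enough ballots remain for $D$, because
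$$N+\theta_c/2+\nu-2q\ \ge\ N+\nu-\theta_c/2.$$

Every dummy then gets at most
$$Z=N+\nu-q+\theta_c/2.$$
The same bound holds for a test: it gets at most $\nu-q$ from the writers, $N$ from $A$ and $B$ together, and $\theta_c/2$ from the fans of $c$. Candidate $e$ gets at least $v(e)+N+\nu-\theta_c/2\ge Z+1$. No other marker can win, so $e$ wins. ∎

### 4.2 The reduction

There are $k+1$ blocks of $w=4k+20$ writers each. The markers are the $2k$ literals. Put $\theta_i=3iw/2-4i$.

For $1\le i\le k$, let $P_i$ consist of tests with threshold $\theta_i$ and sets
$$\{x_j,\bar x_j\}\quad(j\le i),\qquad \{x_j\},\ \{\bar x_j\}\quad(j>i).$$
Put $P_0=P_{k+1}=\varnothing$ and $P_{\le i}=P_1\cup\dots\cup P_i$. Each clause is a test with threshold $\theta_{k+1}$, and its set consists of its literals. The test $Y$ has the empty set and threshold $0$, so it is always open. The list is
$$P_1,\ \dots,\ P_k,\ \text{clauses},\ Y.$$

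Odd blocks belong to the existential player, whose verdict is $Y$. Even blocks belong to the universal player, whose verdicts are the clauses. Block $i$ has the ranking
$$P_1\succ\dots\succ P_{i-1}\succ\text{own verdicts}\succ\text{other verdicts}\succ\text{everything else}.$$
Append the reader of Lemma 7.

The *deficit* $\delta_i(e)$ is $iw$ minus the points that $e$ receives from the first $i$ blocks. It is nondecreasing in $i$. For a test $c$, put $\delta_i(c)=\min_{e\in S_c}\delta_i(e)$. A history of $i$ blocks is:

* *legal* if $\delta_j(c)<4j+2$ for all $j\le i$ and $c\in P_j$;
* *tidy* if it is legal, its ballots split into mirrored pairs, and $\delta_i(c)\le4i-1$ for all $c\in P_i$.

**Claim 8.** If a history of $i$ blocks has $\delta_i(c)\ge4i+2$ for some $c\in P_i$, its outcome is in $P_{\le i}$.

*Proof.* By averaging, some dummy $d$ has at least $iw/2-1/10$ points. If all later writers rank $d$ first and bury the markers, then every $e\in S_c$ satisfies
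$$v(e)+\nu-v(d)\le(iw-4i-2)+iw/2+1/5<\theta_i-1.$$
So $c$ is open, and by (B1) the outcome is in $P_{\le i}$. All later writers rank this set at the top. Apply the coalition principle. ∎

**Claim 9.** The outcome of a tidy history is a verdict.

*Proof.* After a tidy history of $i$ blocks, all tests in $P_{\le i}$ will be closed, however the later writers vote. For $P_i$, take $q=iw/2$. For $P_j$ with $j<i$, take $q=jw/2+3$. The required bounds on $q$ hold because $w\ge20$. By (B2), and by (B1) applied to $Y$, the outcome is a test outside $P_{\le i}$.

This proves the claim for $i\ge k$. For smaller $i$, use backward induction. Block $i+1$ can keep the history tidy by casting mirrored pairs with all markers on top. It can therefore obtain a verdict. The only non-verdicts it prefers to a verdict lie in $P_{\le i}$, and these are excluded. ∎

The empty history is tidy, so the election's outcome is a verdict. Call the player who wins the formula game for $\Phi$ the *winner*, and the other player the *loser*. Suppose, for a contradiction, that the outcome is a verdict of the loser. We construct a legal history, block by block, whose outcome remains a verdict of the loser.

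A block of the loser casts its equilibrium ballots. The outcome does not change, so the history stays legal by Claim 8.

A block $i$ of the winner acts as follows.

1. If $i>1$, it chooses a literal of $x_{i-1}$ with $\delta_{i-1}<4i-2$, which exists by legality. It treats making this literal true as the loser's move in the formula game.
2. If $i\le k$, it chooses the value of $x_i$ according to a fixed winning strategy.
3. It ranks all literals made false so far at the bottom, and all other literals at the top. Its ballots mirror those of block $i-1$, or mirror one another if $i=1$.

From then on, every literal made false has deficit at least $w-1>4k+6$.

Every literal not made false had $\delta_{i-1}<4i-2$. For variables assigned before this step, this follows from legality, since their false literals already had large deficits. For $x_{i-1}$ it holds by choice. For later variables it follows from the singleton tests in $P_{i-1}$, or trivially if $i=1$.

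All these literals therefore have $\delta_i\le4i-1$, and the new history is tidy. By Claim 9 its outcome is a verdict. It must still be a verdict of the loser, since otherwise block $i$ could improve on its equilibrium outcome.

Consider the completed history.

* If the winner is existential, she played block $k+1$. All ballots are paired, and every clause contains a literal with deficit at most $4(k+1)-1$. The clauses are closed, with $q=\nu/2$, and so are all tests in $P_{\le k}$. The outcome is $Y$.
* If the winner is universal, some clause contains only literals with deficit greater than $4(k+1)+2$. By the calculation in Claim 8, this clause is open. The outcome is not $Y$.

Both cases give a contradiction. Hence $Y$ wins if and only if $\Phi$ is true. This proves Theorem 2(b). ∎

## 5. Online manipulation

### 5.1 Proof of Theorem 3

STV repeatedly eliminates a candidate with the fewest first-place votes and transfers its ballots to their next surviving choices.

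We reduce from the following game. The $n$ variables of a CNF formula are divided equally between a satisfier and a falsifier. The players alternately choose one of their own unassigned variables and assign it a value. The satisfier wins if the final assignment satisfies the formula. Deciding who wins is PSPACE-complete (Schaefer [S]; see also [RW]).

There are $n$ future voters, alternating between the two players. The manipulators represent the player who moves first. Each literal is a candidate, and is now called *touched* if some future voter ranks it first. Form the following list of tests, each *charged* to a player:

1. for each variable $x$, a test with set $\{x,\bar x\}$, charged to the owner of $x$;
2. for each clause, a test whose set consists of its literals, charged to the satisfier;
3. a test with the empty set, charged to the falsifier.

The goal set consists of the tests charged to the nonmanipulators. We will choose past ballots so that **STV elects the first test whose set is untouched**.

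This suffices. The winner of the formula game follows her strategy as long as her opponent's first choices are legal moves. After an illegal move, she simply touches her remaining variables. She thus touches all her own variables and none of his. If he ever moves illegally, one of his variables stays untouched. Otherwise the touched literals form an assignment that wins for her. In both cases, the elected test is charged to him.

The past ballots use vote transfers in the spirit of Bartholdi and Orlin [BO]. Let $Q$ be the number of tests, and put $w=n+1$, $b=2wQ$ and $L=b+4wn$. Add a candidate $z$, together with the *helpers* and *carriers* described below. We list only the beginning of each ballot.

* Each literal $e$ has $b$ ballots. For each test $c$ with $e\in S_c$, exactly $2w$ of them begin $e\succ c\succ z$. The rest begin $e\succ z$.
* Each literal $e$ has $L$ helpers $f$, each with $b$ ballots $f\succ e\succ z$.
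* Each test $c$ has $L+w-2w|S_c|>b+n$ ballots $c\succ z$.
* Candidate $z$ is first on $2L$ ballots.
* Each carrier is first on $L$ ballots, which continue with the tests in list order. There are enough carriers for these ballots to form a strict majority of all past and future ballots.

In a tie, literals are eliminated first. Future ballots contribute at most $n$ to any count. The election proceeds in four stages.

1. The untouched literals have exactly $b$ votes and are eliminated first.
2. The helpers, each with at most $b+n$ votes, are eliminated next. No touched literal is eliminated during this stage. While all its helpers remain, it has more than $b$ votes and one of its $L>n$ helpers has exactly $b$. Once one of its helpers is eliminated, it has at least $2b>b+n$. At the end of the stage it has more than $Lb>L+n$.
3. A test with a touched set now has at most $L-w+n<L$ votes. A test with an untouched set has at least $L+w>L+n$. The former tests are eliminated, and their past ballots go to $z$.
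4. The carriers, each with at most $L+n$ votes, are eliminated. Their past ballots give the first surviving test a strict majority.

That test wins, as required. ∎

### 5.2 Proof of Theorem 4

The candidates are $d$ and its rivals $1,\dots,r$, where $r=m-1\ge2$. The goal set is $\{d\}$, and tied candidates count as winners, as in [HHR].

By monotonicity, we may assume that manipulators rank $d$ first and nonmanipulators rank it last. A future voter $v$ then chooses a vector $\pi_v\in\mathbb Z^r$ of points for the rivals. For a manipulator, this is a rearrangement of $\beta=(\alpha_2,\dots,\alpha_m)$. For a nonmanipulator, it is a rearrangement of $\gamma=(\alpha_1,\dots,\alpha_{m-1})$. By hypothesis, neither vector is constant.

An *equation* is a condition $\sum_v a_v\pi_v=\tau$ with integer data, whose two sides have equal coordinate sums. The coordinate sum on the left does not depend on the ballots. We first encode $\Phi$ by equations that the manipulators must satisfy.

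**Bits.** Choose two consecutive unequal entries of $\beta$. Let $b^0$ be an arrangement of $\beta$ giving them to rivals 1 and 2, and let $b^1$ exchange them. For manipulators $v,v'$, the equation
$$\pi_v+\pi_{v'}=b^0+b^1$$
holds exactly when $\{\pi_v,\pi_{v'}\}=\{b^0,b^1\}$. Indeed, working inward from the largest and smallest entries shows that both ballots agree with $b^0$ on every other rival.

**Inequalities.** Let $a_v$ and $\theta$ be polynomially bounded integers. We construct an equation that new manipulators, voting at the end, can satisfy exactly when $\sum_v a_v\pi_v(1)\le\theta$.

First suppose that $r=2$, or that $\beta$ remains nonconstant after one minimum entry is deleted. Let $\Delta>0$ be a common multiple of the nonzero differences between entries of $\beta$. Take $q$ copies of every arrangement giving rival 1 the minimum. Introduce one new manipulator per copy, and let $\rho$ be the sum of all the copies.

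For any $j\ne1$ and $j'\ne j$, one of these arrangements gives $j$ more than $j'$. Exchanging these two entries in at most $\Delta$ copies transfers exactly $\Delta$ points from $j$ to $j'$. So, with $q$ polynomially large, the new manipulators can produce $\rho+\Delta u$ for every zero-sum integer vector $u$ that has $u_1\ge0$ and lies within a prescribed polynomial bound. They cannot produce it when $u_1<0$.

Choose an integer vector $\tau$ with $\tau_1=\theta$ and the same coordinate sum as $\sum_v a_v\pi_v$. The required equation is
$$\Delta\sum_v a_v\pi_v+\sum_{v\text{ new}}\pi_v=\rho+\Delta\tau.$$

In the remaining case, $\beta$ stays nonconstant after one maximum entry is deleted. The symmetric construction expresses inequalities with $\ge$. In either case, negating the data gives the other direction.

**The formula.** The first future voters are $v_1,\dots,v_k$, and the odd ones are manipulators. Give each odd $v_i$ a bit equation with a new manipulator who votes later.

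Define $y_i$ as an affine function of $\pi_{v_i}(1)$. For odd $i$, it takes the values $0,1$ at $b^0,b^1$. For even $i$, it takes the values $0,1$ at $\min\gamma,\max\gamma$. For each clause $C$, clear denominators and impose
$$\sum_{x_i\in C}y_i+\sum_{\bar x_i\in C}(1-y_i)\ge\tfrac12.$$

If $\Phi$ is true, the manipulators follow a winning strategy, rounding each opposing $y_i\in[0,1]$ to a nearest truth value. They can then satisfy every equation. If $\Phi$ is false, the nonmanipulators follow a winning strategy using the values $0$ and $1$. Then some bit equation or clause equation fails.

**Combining the equations.** Only $v_1,\dots,v_k$ can have negative coefficients. Add a last equation, obtained from an inequality that always holds, in which each of these voters has coefficient $\Delta$.

As in the standard subset-sum reduction, multiply the $j$-th equation by $R^j$ and add the results. Choose $R$ greater than twice the absolute value of every coefficient and of every possible coordinate error. The resulting equation $\sum_v a_v\pi_v=\tau$ has positive coefficients of polynomial bit length. It holds if and only if all the original equations do.

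The $(m-1)!$ rankings with a given candidate first give that candidate the same lead $\kappa>0$ over every other candidate. Weighted past ballots can therefore realize any score differences divisible by $\kappa$.

Multiply the combined equation by $\kappa$, and use its coefficients as the weights of the future voters. Choose the past ballots so that the final score of $d$ exceeds the past score of rival $j$ by exactly $\tau_j$. Then $d$ wins exactly when $\sum_v a_v\pi_v\le\tau$ in every coordinate. The coordinate sums agree, so this is equivalent to equality. Hence the manipulators succeed if and only if $\Phi$ is true. ∎

## 6. Remaining questions

Our reductions leave open the complexity of Equilibrium Winner for approval voting and the standard Condorcet rules. They also leave open the exact complexity of unweighted Online Manipulation for Borda.
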